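\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\actson}{\curvearrowright}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\boldmath\Large\bf Bernoulli actions of type III$_1$ via Walsh expansions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof that a countably infinite group has a nonsingular Bernoulli action of type III$_1$ exactly when its first $L^2$-cohomology does not vanish. This was proved by Vaes and Wahl for a large class of groups and by Bj\"orklund, Kosloff and Vaes in general. The actions have a two point base space and a weakly mixing Maharam extension. Ergodicity and type are both deduced from one Cauchy--Schwarz estimate for Walsh coefficients, without any recurrence argument or ergodic theorem.
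\end{abstract}

\section{Introduction}

A \emph{nonsingular Bernoulli action} of a countably infinite group $G$ is the shift on a product probability space $\prod_{k \in G}(X_0,\mu_k)$ whose measure class is shift invariant. For $G = \Z$, examples of type III were found by Hamachi \cite{Ha81} and examples of type III$_1$ by Kosloff \cite{Ko09}. Vaes and Wahl \cite{VW17} conjectured that $G$ has such an action of type III$_1$ if and only if $H^1(G,\ell^2(G)) \neq \{0\}$. They proved that the condition is necessary, and that it is sufficient for many groups, among them all groups with an element of infinite order. The full conjecture is a theorem of Bj\"orklund, Kosloff and Vaes \cite[Theorem D]{BKV19}.

We give a new proof of this theorem. It consists of the following three statements, which contain \cite[Theorems 3.1, 5.1 and 6.1]{VW17}.
\begin{enumerate}
\item If $H^1(G,\ell^2(G)) = \{0\}$, no Bernoulli action of $G$ is of type III$_1$, see Theorem \ref{thm.trivial}.
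\item If $G$ is nonamenable and $H^1(G,\ell^2(G)) \neq \{0\}$, then $G$ has an essentially free Bernoulli action on $\{0,1\}^G$ that has a weakly mixing Maharam extension and is nonamenable in Zimmer's sense, see Theorem \ref{thm.nonamenable}.
\item If $G$ is amenable, then $G$ has an essentially free Bernoulli action on $\{0,1\}^G$ that has a weakly mixing Maharam extension, see Theorem \ref{thm.amenable}.
\end{enumerate}

The difficulty is to show that a bounded invariant function $Q$ on the Maharam extension is constant. The earlier proofs do this through recurrence. In \cite{VW17}, one finds subgroups that act conservatively and applies theorems of Schmidt--Walters and Silva--Thieullen to them. Ratio ergodic theorems were brought in by Kosloff and Danilenko \cite{Ko18,Da18}, which led to statement~3 in \cite{BK18}. The proof in \cite{BKV19} develops a theory of strong conservativeness, uses the resulting ergodic averages to show that $Q$ is invariant under finite permutations of the coordinates, and then analyzes the permutation action, distinguishing cases by the number of ends of $G$. This method was extended to general base spaces in \cite{BV20} and to Gaussian actions in \cite{MV20}. To determine the type, \cite{VW17,BKV19,BV20} moreover rely on ergodicity theorems for tail cocycles from \cite{DL16,Or66}.

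We replace all these tools by Lemma \ref{lem.walsh}: for \emph{every} bounded function $Q$, the discrete partial derivatives $\partial_k Q$, $k \in G$, are square summable in a negative Sobolev norm. When $Q$ is invariant, the element $g \in G$ carries $\partial_g Q$ to a twisted derivative at the coordinate $e$. Moving a test function by $g$ multiplies its squared Sobolev norm by $O(\exp \|c_g\|_2^2)$, where $c : G \to \ell^2(G)$ is the cocycle of the action. So if $\sum_g \exp(-\|c_g\|_2^2)$ diverges, some twisted derivative of $Q$ must vanish. A second application of the same lemma gives that $Q$ is constant. This yields a single criterion, Theorem \ref{thm.criterion}, for amenable and nonamenable groups, and Sections \ref{sec.nonamenable} and \ref{sec.amenable} only have to produce a function on $G$ that satisfies it.

The contribution of this note is the proof of that criterion. Section \ref{sec.trivial} and most of the two constructions are streamlined from \cite{VW17}, as indicated there. Besides textbook facts on amenability and positive definite kernels, we use Kakutani's theorem and, only for the nonamenability of the action, a theorem of Kuhn.

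\section{Preliminaries}

Throughout, $G$ is a countably infinite group and functions are real valued. For $f : G \to \R$, put $(g \cdot f)(k) = f(g^{-1}k)$ and $c_g = f - g \cdot f$, so that
$$\|c_g\|_2^2 = \sum_{k \in G} (f(gk)-f(k))^2 \; .$$
Let $\cD(G)$ be the vector space of all $f$ for which this sum is finite for every $g$. It is stable under right translations and under composition with Lipschitz maps $\R \to \R$. Every $1$-cocycle $c : G \to \ell^2(G)$ comes from an $f \in \cD(G)$, namely $f(k) = c_k(k)$. Therefore, $H^1(G,\ell^2(G)) = \{0\}$ if and only if $\cD(G) = \R 1 + \ell^2(G)$. Taking real and imaginary parts shows that complex coefficients give the same condition.

If $G$ is nonamenable, its regular representation has no almost invariant vectors (see \cite[Appendix G]{BHV08}). We then fix a finite set $S \subset G$ and $\gamma > 0$ such that
\begin{equation}\label{eq.gap}
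\|\xi\|_2 \leq N(\xi) \quad\text{for all $\xi \in \ell^2(G)$, where}\quad N(f)^2 = \gamma \sum_{g \in S} \|f - g \cdot f\|_2^2 \; .
\end{equation}
Note that $N$ is a seminorm on $\cD(G)$ that is invariant under right translations.

For a nonsingular action $G \actson (X,\mu)$, write $\om(g,x) = d\mu(g \cdot x)/d\mu(x)$. The \emph{Maharam extension} is the action
$$G \actson X \times \R : g \cdot (x,t) = (g \cdot x, t + \log \om(g,x)) \; ,$$
which preserves $d\mu(x)\, e^{-t} dt$. The action $G \actson (X,\mu)$ is ergodic and of \emph{type III$_1$} precisely when its Maharam extension is ergodic. The Maharam extension is \emph{weakly mixing} if its product with every ergodic probability measure preserving (pmp) action is ergodic.

Let $\mu_k \sim \nu_k$, $k \in G$, be probability measures on a standard Borel space $X_0$, with densities $\xi_k^2$ and $\zeta_k^2$ with respect to a common measure, where $\xi_k,\zeta_k \geq 0$. Kakutani's theorem \cite{Ka48} says that $\prod_k \mu_k \sim \prod_k \nu_k$ if and only if $\sum_k \|\xi_k - \zeta_k\|_2^2 < \infty$, and that the Radon-Nikodym derivative is then the a.e.\ limit of the partial products of the derivatives of the factors, along any fixed enumeration of $G$.

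To a bounded $f \in \cD(G)$, we associate the Bernoulli action
\begin{equation}\label{eq.action}
G \actson (X,\mu) = \prod_{k \in G} (\{0,1\},\mu_k) \; , \quad (g \cdot x)_k = x_{g^{-1}k} \; , \quad \mu_k(i) = \frac{e^{i f(k)}}{1+e^{f(k)}} \quad (i = 0,1) \; .
\end{equation}
Since $\sqrt{\mu_k(i)}$ is a Lipschitz function of $f(k)$, Kakutani's theorem shows that this action is nonsingular, with
\begin{equation}\label{eq.RN}
\om(g,x) = \prod_{k \in G} \frac{\mu_{gk}(x_k)}{\mu_k(x_k)} \; .
\end{equation}
It is also essentially free. Indeed, given $g \neq e$, there are infinitely many disjoint pairs $\{k,gk\}$, and the corresponding events $x_k = x_{gk}$ are independent, with probabilities bounded away from~$1$.

\section{\boldmath Groups with vanishing first $L^2$-cohomology}\label{sec.trivial}

The following result is \cite[Theorem 3.1]{VW17}. We include a version of the original argument, so that both implications are proved here.

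\begin{theorem}\label{thm.trivial}
Suppose that $H^1(G,\ell^2(G)) = \{0\}$ and let $G \actson (X,\mu) = \prod_{k \in G}(X_0,\mu_k)$ be a nonsingular Bernoulli action, with $X_0$ standard Borel. There are a Borel set $X_1 \subset X_0$ and a probability measure $\nu$ on $X_1$ such that
$$\sum_{k \in G} \mu_k(X_0 \setminus X_1) < \infty \; , \quad \mu(X_1^G) > 0 \quad\text{and}\quad \mu|_{X_1^G} \sim \nu^G \; .$$
Outside $X_1^G$, the action is dissipative, in the sense that $\sum_g \om(g,x) < \infty$ a.e. In particular, if the action is ergodic, it preserves an equivalent probability measure and is not of type III.
\end{theorem}

\begin{proof}
The group $G$ is nonamenable, because for amenable groups the first paragraph of the proof of Theorem \ref{thm.amenable} exhibits a function in $\cD(G)$ that is not in $\R 1 + \ell^2(G)$.

By nonsingularity, the $\mu_k$ are equivalent. Put $\xi_k = (d\mu_k/d\mu_e)^{1/2}$, choose an orthonormal basis $(e_n)$ of $L^2(X_0,\mu_e)$ and define $f_n(k) = \langle \xi_k,e_n \rangle$. By Kakutani's theorem, $f_n \in \cD(G)$ and $\sum_n N(f_n)^2 < \infty$. Take $\lambda_n \in \R$ with $f_n - \lambda_n \in \ell^2(G)$. By \eqref{eq.gap}, $\sum_n \|f_n - \lambda_n\|_2^2 < \infty$. So $\xi = \sum_n \lambda_n e_n$ is well defined and $\sum_k \|\xi_k - \xi\|_2^2 < \infty$. In particular, $\xi$ is a nonnegative unit vector.

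Put $X_1 = \{\xi > 0\}$ and $d\nu = \xi^2 d\mu_e$. We have $\mu_k(X_1) > 0$ and $\mu_k(X_0 \setminus X_1) \leq \|\xi_k - \xi\|_2^2$, which gives the first two assertions. The normalization of $\xi_k 1_{X_1}$ lies within $2\|\xi_k - \xi\|_2$ of $\xi$, so that Kakutani's theorem gives the third. Finally, the translates of $U = \{x \mid x_e \notin X_1\}$ cover $X \setminus X_1^G$ and $\int_U \sum_g \om(g,x) \, d\mu(x) = \sum_g \mu_g(X_0 \setminus X_1) < \infty$.
\end{proof}

\section{A criterion for weak mixing of the Maharam extension}

\begin{theorem}\label{thm.criterion}
Let $f \in \cD(G)$ be bounded and put $c_g = f - g \cdot f$. Assume that
\begin{align}
& \sum_{g \in G} \exp(-\|c_g\|_2^2) = +\infty \; , \tag{A}\label{A}\\
& \sum_{k \in G} \dist(f(k),\lambda + p\Z)^2 = +\infty \quad\text{for all $\lambda \in \R$ and $p \geq 0$.} \tag{B}\label{B}
\end{align}
Then the Bernoulli action \eqref{eq.action} has a weakly mixing Maharam extension.
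\end{theorem}

Series as in \eqref{A} were introduced in \cite[Proposition 4.1]{VW17} to prove conservativeness, and conditions like \eqref{B} are familiar from the tail behavior of sums of independent random variables, see \cite{Or66} and \cite[Section 2.3]{BV20}. For related criteria, see \cite[Theorem C]{BKV19} and \cite[Theorems B and C]{BV20}.

We prepare the proof with two lemmas. Fix a pmp action $G \actson (Y,\eta)$. The diagonal action of $G$ on $Z = X \times \R \times Y$ preserves the measure $dm = d\mu(x) \, e^{-t} dt \, d\eta(y)$. Let $\si_k : Z \to Z$ replace $x_k$ by $1-x_k$ and let $\tau_s : Z \to Z$ replace $t$ by $t+s$. The $\tau_s$ commute with the $\si_k$ and with $G$. By \eqref{eq.RN}, changing $x_k$ from $0$ to $1$ adds $f(gk)-f(k)$ to $\log \om(g,x)$. So, for a.e.\ $z = (x,t,y)$,
\begin{equation}\label{eq.commute}
\si_{gk}(g \cdot z) = g \cdot \si_k \tau_s (z) \quad\text{where}\quad s = (2x_k-1)(f(gk)-f(k)) \; .
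\end{equation}
For $u \in L^\infty(Z)$, define $\partial_k u = u|_{x_k=1} - u|_{x_k=0}$, viewed as a function on $Z$, and
$$\|u\|_W^2 = \int_Z \Bigl( u^2 + \sum_{k \in G} (\partial_k u)^2 \Bigr) \, w \; dm \quad\text{with}\quad w(t) = 1+e^{-2t} \; .$$
The weight is chosen so that $\int_Z w^{-1} \, dm = \pi/2$ is finite. In particular, $u$ is integrable when $\|u\|_W < \infty$.

\begin{lemma}\label{lem.walsh}
For every $Q \in L^\infty(Z)$, there is an $a \in \ell^2(G)$ such that
$$\Bigl| \int_Z (\partial_k Q) \, u \; dm \Bigr| \leq a_k \, \|u\|_W$$
for all $k \in G$ and all $u \in L^\infty(Z)$ with $\|u\|_W < \infty$.
\end{lemma}

This is a discrete analogue of the standard bound for the divergence operator in Malliavin calculus \cite[Section 1.3]{Nu06}. The sums $\sum_{A \ni k} Q_A^2/|A|$ in the proof are known in statistics as Shapley values \cite{Ow14}.

\begin{proof}
Put $v_k = \mu_k(0)\mu_k(1)$. Since $f$ is bounded, $\delta = \inf_k v_k > 0$. The Walsh functions
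$$\chi_A(x) = \prod_{k \in A} v_k^{-1/2} (x_k - \mu_k(1)) \; , \quad A \subset G \;\text{finite},$$
form an orthonormal basis of $L^2(X,\mu)$. The bounded operator $\partial_k$ maps $\chi_A$ to $v_k^{-1/2} \chi_{A \setminus \{k\}}$ if $k \in A$, and to $0$ otherwise. Fix $(t,y)$ and denote by $Q_A$ and $u_A$ the coefficients of $Q(\cdot,t,y)$ and $u(\cdot,t,y)$ in this basis. Define $q_k = q_k(t,y) \geq 0$ by
$$q_k^2 = \delta^{-1} \sum_{A \ni k} \frac{Q_A^2}{|A|} \; , \quad\text{so that}\quad \sum_{k \in G} q_k^2 = \delta^{-1} \sum_{A \neq \emptyset} Q_A^2 \leq \delta^{-1} \|Q\|_\infty^2 \; .$$
By the Cauchy--Schwarz inequality and because all $v_j \leq 1$,
\begin{align*}
\Bigl( \int_X (\partial_k Q) \, u \; d\mu \Bigr)^2 = v_k^{-1} \Bigl( \sum_{A \ni k} Q_A \, u_{A \setminus \{k\}} \Bigr)^2 & \leq q_k^2 \sum_B (1+|B|) \, u_B^2 \\
& \leq q_k^2 \int_X \Bigl( u^2 + \sum_{j \in G} (\partial_j u)^2 \Bigr) \, d\mu \; .
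\end{align*}
Take square roots, integrate over $(t,y)$ and apply Cauchy--Schwarz once more. The lemma follows with $a_k = (\int_Z q_k^2 \, w^{-1} \, dm)^{1/2}$.
\end{proof}

A \emph{test function} is a function $\psi(x,t,y) = \psi_1(x)\psi_2(t)\psi_3(y)$, where $\psi_1$ depends on finitely many coordinates, $\psi_2 \in C^1_c(\R)$ and $\psi_3 \in L^\infty(Y)$. Test functions span a dense subspace of $L^1(Z,m)$. The first estimate in the next lemma is a variant of one in the proof of \cite[Proposition 4.1]{VW17}.

\begin{lemma}\label{lem.move}
For all $g \in G$, we have
\begin{equation}\label{eq.moment}
\int_X \om(g,x)^{-2} \, d\mu(x) \leq \exp\bigl(\tfrac{3}{4} \|c_g\|_2^2\bigr) \; .
\end{equation}
For every test function $\psi$, there is a $C > 0$ such that $\|\psi \circ g^{-1}\|_W^2 \leq C \exp(\|c_g\|_2^2)$ for all $g \in G$.
\end{lemma}

\begin{proof}
The function $h(r) = \log(1+e^r)$ satisfies $h'' \leq 1/4$. With $r = f(k)$ and $d = f(gk)-f(k)$, Taylor's formula gives
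$$\log \sum_{i=0}^1 \frac{\mu_k(i)^3}{\mu_{gk}(i)^2} = h(r-2d) + 2h(r+d) - 3h(r) \leq \frac{4d^2 + 2d^2}{8} = \frac{3}{4} d^2 \; .$$
So \eqref{eq.moment} follows from \eqref{eq.RN} and Fatou's lemma.

By the invariance of $m$ and by \eqref{eq.commute}, with the sign $\pm$ depending on $x_k$,
$$\|\psi \circ g^{-1}\|_W^2 = \int_Z \Bigl( \psi(z)^2 + \sum_{k \in G} \bigl( \psi(z) - \psi(\si_k \tau_{\pm(f(gk)-f(k))} z) \bigr)^2 \Bigr) \bigl(1 + e^{-2t} \om(g,x)^{-2}\bigr) \, dm(z) \; .$$
For the finitely many $k$ such that $\psi$ depends on $x_k$, the $k$-th summand is at most $4 \|\psi\|_\infty^2$. For the other $k$, it is at most $\|\partial \psi/\partial t\|_\infty^2 \, (f(gk)-f(k))^2$. The first factor of the integrand is thus bounded by a constant times $1+\|c_g\|_2^2$. It vanishes unless $t$ lies within $2\|f\|_\infty$ of the support of $\psi_2$. We conclude by \eqref{eq.moment} and the inequality $1+\|c_g\|_2^2 \leq 4 \exp(\|c_g\|_2^2/4)$.
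\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.criterion}]
Let $Q \in L^\infty(Z)$ be $G$-invariant. It suffices to show that $Q$ only depends on $y$. Take $a \in \ell^2(G)$ as in Lemma \ref{lem.walsh}. Since $f$ takes values in a compact interval, \eqref{A} provides a $\lambda \in \R$ such that
\begin{equation}\label{eq.lambda}
\sum_{g \,:\, |f(g)-\lambda| < \eps} \exp(-\|c_g\|_2^2) = +\infty \quad\text{for every $\eps > 0$.}
\end{equation}
Put $b_k = f(k) - \lambda$.

\medskip\noindent
{\bf Step 1.} {\it For every $k \in G$, we have $Q|_{x_k=0} = Q|_{x_k=1} \circ \tau_{b_k}$.}

Let $\psi$ be a test function that vanishes on $\{x_e = 0\}$ and define
$$\Phi(s) = \int_Z \bigl( Q - Q \circ \si_e \tau_{s-f(e)} \bigr) \, \psi \; dm \; .$$
Moving the translation onto $\psi$, we see that $\Phi$ is continuous. By \eqref{eq.commute} and the invariance of $Q$, we have $(\partial_g Q)(g \cdot z) = Q(z) - Q(\si_e \tau_{f(g)-f(e)} z)$ when $x_e = 1$. Hence,
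$$\Phi(f(g)) = \int_Z (\partial_g Q) \, (\psi \circ g^{-1}) \; dm \; ,$$
and Lemmas \ref{lem.walsh} and \ref{lem.move} give
$$\sum_{g \in G} \Phi(f(g))^2 \, \exp(-\|c_g\|_2^2) \leq C \sum_{g \in G} a_g^2 < \infty \; .$$
By \eqref{eq.lambda}, this forces $\Phi(\lambda) = 0$. Since $\psi$ is arbitrary, $Q(z) = Q(\si_e \tau_{-b_e} z)$ for a.e.\ $z$ with $x_e = 1$. For such $z$, \eqref{eq.commute} says that $\si_k \tau_{-b_k}(k \cdot z) = k \cdot \si_e \tau_{-b_e}(z)$. So $Q = Q \circ \si_k \tau_{-b_k}$ a.e.\ on $\{x_k = 1\}$, which proves Step 1.

\medskip\noindent
{\bf Step 2.} {\it For every test function $\psi$, the $C^1$-function
$$\Psi(s) = \int_Z (Q \circ \tau_s) \, \psi \; dm = e^s \int_Z Q \, (\psi \circ \tau_{-s}) \; dm$$
satisfies $\sum_k (\Psi(b_k) - \Psi(0))^2 < \infty$.}

Considering $x_k = 1$ and $x_k = 0$ separately, we get from Step 1 that
$$Q - Q \circ \tau_{b_k} = x_k \, \partial_k Q + (1-x_k) \, (\partial_k Q) \circ \tau_{b_k} \; .$$
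Therefore,
$$\Psi(0) - \Psi(b_k) = \int_Z (\partial_k Q) \, u_k \; dm \quad\text{with}\quad u_k = x_k \, \psi + e^{b_k} (1-x_k) \, (\psi \circ \tau_{-b_k}) \; .$$
The functions $u_k$ are uniformly bounded, vanish for $t$ outside a common compact interval, and depend on at most one more coordinate than $\psi$. So $\sup_k \|u_k\|_W < \infty$, and Step 2 follows from Lemma \ref{lem.walsh}.

\medskip\noindent
{\bf Step 3.} {\it The function $Q$ only depends on $y$.}

Let $L$ be the group of all $s \in \R$ with $Q \circ \tau_s = Q$. We have $s \in L$ if and only if $\Psi(s) = \Psi(0)$ for every test function $\psi$. So $L$ is closed and, by Step 2, contains all limit values of the bounded family $(b_k)$ as $k \to \infty$. Thus, $\dist(b_k,L) \to 0$.

Suppose that $L \neq \R$, so that $L = p\Z$ with $p \geq 0$. Then $\Psi$ is nonconstant for some test function $\psi$. After translating $\psi$ in the variable $t$, we may assume that $\Psi'(0) \neq 0$. Since $\Psi$ is $L$-periodic and $\dist(b_k,L) \to 0$, we get
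$$|\Psi(b_k) - \Psi(0)| \geq \tfrac{1}{2} \, |\Psi'(0)| \, \dist(b_k,L) \quad\text{for all but finitely many $k$.}$$
Together with Step 2, this contradicts \eqref{B}. So $L = \R$ and $Q$ does not depend on $t$. Step 1 now says that $\partial_k Q = 0$ for all $k$. All Walsh coefficients $Q_A$ with $A \neq \emptyset$ therefore vanish, and $Q$ does not depend on $x$ either.
\end{proof}

\section{\boldmath Nonamenable groups with nonzero first $L^2$-cohomology}\label{sec.nonamenable}

\begin{theorem}\label{thm.nonamenable}
Let $G$ be nonamenable with $H^1(G,\ell^2(G)) \neq \{0\}$. There is a nonsingular, essentially free Bernoulli action $G \actson \prod_{k \in G}(\{0,1\},\mu_k)$ that has a weakly mixing Maharam extension and is nonamenable in Zimmer's sense. In particular, it is ergodic and of type III$_1$.
\end{theorem}

The hypothesis is equivalent to $\beta_1^{(2)}(G) > 0$, see \cite[Section 2]{PT10}. So this is \cite[Theorem 5.1]{VW17} without its additional assumptions on $G$. As in that paper, we look for a function with three incommensurable values. We need each of them to be taken infinitely often, and we obtain this directly from the spectral gap.

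\begin{lemma}\label{lem.three}
For $G$ as in Theorem \ref{thm.nonamenable}, there is a bounded function in $\cD(G)$ that takes each of the values $0$, $1$ and $\sqrt{2}$ infinitely often.
\end{lemma}

\begin{proof}
If $f \in \cD(G)$ and $\theta : \R \to \R$ is $1$-Lipschitz, then \eqref{eq.gap} implies that
\begin{equation}\label{eq.truncate}
\|\theta \circ f\|_2 \leq N(f) \quad\text{whenever $\theta \circ f$ has finite support.}
\end{equation}
Take $f \in \cD(G)$ outside $\R 1 + \ell^2(G)$. Then $f(k)$ has no limit in $[-\infty,+\infty]$ as $k \to \infty$. Indeed, if $f(k) \to \lambda \in \R$, we apply \eqref{eq.truncate} to $\theta(s) = (|s-\lambda|-\eps)_+$ and let $\eps \to 0$ to find that $f - \lambda \in \ell^2(G)$. If $|f(k)| \to \infty$, we apply it to $\theta(s) = (R-|s|)_+$ and find that $R - |f(e)| \leq N(f)$ for all $R$. Both conclusions are absurd. After composing $f$ with a Lipschitz map, we may thus assume that $0 \leq f \leq 1$ and that $f^{-1}(0)$ and $f^{-1}(1)$ are infinite.

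Choose distinct elements $h_n \in f^{-1}(1)$ and define $F_n \in \cD(G)$ by $F_n(k) = f(k) + 2f(kh_n)$. Then $N(F_n) \leq 3N(f)$. Since $h \mapsto f(kh) - f(h)$ is square summable for every $k$, we have $F_n \to f+2$ pointwise. For $r \in \{2,3\}$, put $\theta_r(s) = (1/3 - |s-r|)_+$. As $f+2$ takes the value $r$ infinitely often, Fatou's lemma gives $\|\theta_r \circ F_n\|_2 \to \infty$. By \eqref{eq.truncate}, we can fix $n$ such that both $\theta_2 \circ F_n$ and $\theta_3 \circ F_n$ have infinite support. Also, $F_n = f$ on the infinite set $f^{-1}(0) h_n^{-1}$. So each of the intervals $[0,1]$, $[5/3,7/3]$ and $[8/3,10/3]$ has an infinite preimage under $F_n$. Compose $F_n$ with a bounded Lipschitz map that equals $0$, $1$ and $\sqrt{2}$ on these respective intervals.
\end{proof}

It remains to rescale. The use of a Gaussian kernel below follows \cite[Lemma 5.2]{VW17}, see also \cite{GK04}, and the test for nonamenability is the one of \cite[Proposition 5.3]{VW17}.

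\begin{proof}[Proof of Theorem \ref{thm.nonamenable}]
Let $f$ be $\eps$ times the function of Lemma \ref{lem.three}, with $\eps > 0$ so small that $N(f) \leq 1/2$. No set $\lambda + p\Z$ contains all of $0$, $\eps$ and $\eps\sqrt{2}$, so that \eqref{B} holds.

Put $\varphi(g) = \exp(-\|c_g\|_2^2)$. We claim that a unitary representation $\pi$ that is weakly contained in the regular representation has no unit vector $\xi$ with $\langle \pi(g)\xi,\xi \rangle \geq \varphi(g)$ for all $g \in S$. Indeed, \eqref{eq.gap} is an operator inequality in $C^*_r(G)$ and thus passes to $\pi$. Such a vector would give
$$1 \leq \gamma \sum_{g \in S} \|\xi - \pi(g)\xi\|^2 \leq 2\gamma \sum_{g \in S} (1-\varphi(g)) \leq 2N(f)^2 \leq \frac{1}{2} \; .$$

The Gaussian kernel $\varphi(g^{-1}h) = \exp(-\|c_g - c_h\|_2^2)$ is positive definite (see \cite[Appendix C]{BHV08}). If $\varphi$ were summable, this kernel would define a bounded positive operator $T$ on $\ell^2(G)$ commuting with left translations. Then $\xi = T^{1/2}\delta_e$ would satisfy $\langle g \cdot \xi,\xi \rangle = \varphi(g)$ for all $g$, contrary to the claim. So \eqref{A} holds and Theorem \ref{thm.criterion} applies to the action \eqref{eq.action}.

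Finally, let $\pi$ be the Koopman representation on $L^2(X,\mu)$. By Jensen's inequality and \eqref{eq.moment},
$$\langle \pi(g)1,1 \rangle = \int_X \om(g,x)^{1/2} \, d\mu(x) \geq \Bigl( \int_X \om(g,x)^{-2} \, d\mu(x) \Bigr)^{-1/4} \geq \varphi(g) \; .$$
By \cite{Ku94}, the Koopman representation of an amenable ergodic nonsingular action of a countable group is weakly contained in the regular representation. The claim thus shows that our action is nonamenable.
\end{proof}

\section{Infinite amenable groups}\label{sec.amenable}

\begin{theorem}\label{thm.amenable}
Let $G$ be amenable. There is a nonsingular, essentially free Bernoulli action $G \actson \prod_{k \in G}(\{0,1\},\mu_k)$ that has a weakly mixing Maharam extension. In particular, it is ergodic and of type III$_1$.
\end{theorem}

This is \cite[Theorem 6.1]{VW17}, with a two point base space for every $G$ as in \cite[Corollary 1.4]{BK18}. The idea of adding up normalized indicator functions of F{\o}lner sets is taken from \cite[Proposition 6.8]{VW17}; see \cite{AK26} for recent refinements.

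\begin{proof}
Write $G$ as an increasing union of finite sets $K_n$, $n \geq 1$, with $|K_n| \geq \exp(5n^2)$. Since $G$ is infinite and amenable, there are finite sets $A_n \subset G$ with $|A_n| \geq 4^n$ such that the unit vectors $\xi_n = |A_n|^{-1/2} 1_{A_n}$ satisfy $\|\xi_n - g \cdot \xi_n\|_2 \leq 2^{-n}$ for all $g \in K_n$. The series $f = \sum_{n \geq 1} \xi_n$ converges uniformly, so that $f$ is bounded and $f(k) \to 0$ as $k \to \infty$. Since the $\xi_n$ are nonnegative, $\|f\|_2^2 \geq \sum_n \|\xi_n\|_2^2 = +\infty$. For $g \in K_n$, we have
$$\|c_g\|_2 \leq 2(n-1) + \sum_{j \geq n} 2^{-j} \leq 2n \; .$$
So $f \in \cD(G)$ and $f \notin \R 1 + \ell^2(G)$.

For every $n$, the sum in \eqref{A} is at least $|K_n| \exp(-4n^2) \geq \exp(n^2)$. Hence \eqref{A} holds. If a sum in \eqref{B} were finite, then $0 \in \lambda + p\Z$, because $f(k) \to 0$. We would get $\dist(f(k),\lambda + p\Z) = f(k)$ for all but finitely many $k$, contradicting $f \notin \ell^2(G)$. So \eqref{B} holds as well, and Theorem \ref{thm.criterion} applies to the action \eqref{eq.action}.
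\end{proof}

\end{document}
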